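\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eig}[thm]{Properties}
\newtheorem{notas}[thm]{Notations}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sec}{{\rm Sec}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\an}{{\rm an}}

\begin{document}

\title[Fiber functors over extensions of $\Q_p$]{The section conjecture over algebraic extensions of $\Q_p$ and applications}
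\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fields $\Q_p\subset K\subsetneq\bar\Q_p$ over which Grothendieck's section conjecture holds, points being taken in the completion of $K$. They are exactly those whose Brauer group has an element of order $p\ell$ for some prime $\ell\neq p$. The proof uses a recent theorem of OpenAI on \'etale coverings of $p$-adic curves. Independently of it, when the Brauer group is nonzero and $p$-primary, we construct curves whose category of finite connections has a neutral fiber functor, while the same category on an open subset has none.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $K$ be a field of characteristic $0$, with absolute Galois group $G_K$. In this article a {\it curve} is smooth, projective, geometrically connected and of genus $\ge 2$. For a curve $X$ over $K$, let $\Sec(X)$ be the set of continuous sections of
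\begin{equation}\label{1.1}
1\to \pi_1(X\times_K\bar K)\to \pi_1(X)\to G_K\to 1,
\end{equation}
taken up to conjugation by the kernel. Esnault and Hai identify $\Sec(X)$ with the set of isomorphism classes of neutral fiber functors on the category ${\sf FConn}(X)$ of finite connections. To each of them they attach a $K$-form of the universal covering (\cite[Corollary~4.6, Theorem~2.11]{EH1}). Grothendieck's section conjecture \cite{Gro} says that $\Sec(X)=X(K)$ if $K$ is finitely generated over $\Q$. Esnault and Hai end their article by asking which assumptions on the variety and on the arithmetic of the field make the existence of a fiber functor equivalent to the existence of a point (\cite[Remarks~5.8]{EH1}).\\[.2cm]
Over number fields the conjecture is known only for special curves (see \cite{OAI2} and \cite{Zho} for recent cases), and we do not prove it here. Over finite extensions of $\Q_p$ much more is known. Koenigsmann \cite{Koe} proved the birational analogue, and Pop \cite{Pop} showed that for this one needs only a small pro-$p$ part of the Galois theory. Stix \cite{Sti} showed that a curve with a section has index a power of $p$. Pop and Stix \cite{PS} deduced that every section fixes a valuation. Finally the conjecture itself is proven for these fields in the preprint \cite{OAI2}.\\[.2cm]
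The aim of this article is to find out what it is in the arithmetic of a $p$-adic field that makes the conjecture true. We let $K$ run through all algebraic extensions of $\Q_p$. Equivalently, we restrict \eqref{1.1} to an arbitrary closed subgroup of a $p$-adic Galois group. The completion $\hat K$ has the same Galois group as $K$, so the map to be considered is
\begin{equation}\label{1.2}
X(\hat K)\to \Sec(X).
\end{equation}

\begin{thm}[See Theorems \ref{thm4.2} and \ref{thm5.1}]\label{thm1.1}
Let $K\neq\bar\Q_p$ be an algebraic extension of $\Q_p$. The following conditions are equivalent.
\begin{itemize}
\item[1)] The map \eqref{1.2} is bijective for every curve $X$ over $K$.
\item[2)] There is a prime $\ell\neq p$ such that $\Br(K)$ has an element of order $p\ell$.
\end{itemize}
\end{thm}
\noindent
Condition 2) says that neither $p^\infty$ nor $\ell^\infty$ divides the supernatural degree $[K:\Q_p]$. The field $K$ may still have an infinite residue field and a dense value group, so that $X(\hat K)$ need not be compact.\\[.2cm]
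The two primes do different things. The prime $\ell$ attaches to a section a point of the Berkovich space of the universal covering (section 3). The prime $p$ forces this point to be rational (section 4). If either of them is missing, the conjecture fails for all curves with a rational point.

\begin{thm}[See precise statement in Theorem \ref{thm5.1}]\label{thm1.2}
Let $X$ be a curve over $K$ with $X(K)\neq\emptyset$, and assume that $\Br(K)\neq 0$.
\begin{itemize}
\item[1)] If $\Br(K)$ has no $p$-torsion, then \eqref{1.2} is injective and not surjective.
\item[2)] If $\Br(K)$ is $p$-primary, then $X$ has a finite \'etale covering which is a curve with a section and without $\hat K$-points.
\end{itemize}
\end{thm}
\noindent
The first case includes $\Q_p(\mu_{p^\infty})$. The second one includes the union of the unramified extensions of $\Q_p$ of degree prime to $p$. It stands in contrast with Pop's theorem, in which the prime $p$ alone suffices. Hoshi \cite{Hos} constructed non-geometric sections after replacing the geometric fundamental group by its pro-$p$ quotient. Here the whole fundamental group is kept. We build the section one covering at a time. At each step the obstruction is a finite system of quadratic equations on an infinite dimensional $H^1$, and we solve it by a Gauss sum estimate.\\[.2cm]
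In \cite[Conjecture~7.6]{EH2}, Esnault and Hai conjecture that, in characteristic $0$, sections of a hyperbolic curve lift to its open subsets. Our construction shows that some hypothesis on the field is needed. The case of finitely generated fields remains untouched.

\begin{thm}[See Corollary \ref{cor6.1}]\label{thm1.3}
If $\Br(K)$ is nonzero and $p$-primary, there are a curve $Y$ over $K$ and a nonempty open subset $U\subset Y$ such that ${\sf FConn}(Y)$ has a neutral fiber functor and ${\sf FConn}(U)$ has none.
\end{thm}
\noindent
Aside from classical results, we use one theorem from the preprint \cite{OAI1}, a companion of \cite{OAI2}. It is recalled as Theorem \ref{thm2.1}. Theorem \ref{thm1.2}, 2) and Theorem \ref{thm1.3} do not depend on it. The plan of sections 3 and 4, which is to localize the section by means of a prime $\ell\ne p$ and then to study a valued field, goes back to \cite{PS}, \cite{Koe} and \cite{Pop}. For $K$ finite over $\Q_p$ these two sections yield the theorem of \cite{OAI2} again, and we claim no novelty in that case.

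\section{Coverings of $p$-adic curves}
\begin{notas}\label{nota2.1}
We write $v$ for the valuation of $\C_p$ with $v(p)=1$. For a curve $X$ over a subfield of $\C_p$, we denote by $X^{\an}$ the Berkovich space of its base change to $\C_p$ (\cite{Ber}).

In this section $X$ is a curve over $\bar\Q_p$, and $a_1,\dots,a_m$, $m\geq 1$, are distinct points of $X(\bar\Q_p)$ with local parameters $t_1,\dots,t_m$. For small $r\in p^{\Q}$, the conditions $|t_i|<r$ define disjoint open disks $D_i(r)$ around the $a_i$. Their exterior
$$W(r)=X^{\an}\setminus\bigcup_i D_i(r)$$
is a connected compact analytic domain.
\end{notas}

\begin{thm}[\cite{OAI1}]\label{thm2.1}
If $r$ is small enough, there is a connected finite \'etale covering $f:Y\to X$ with the following properties.
\begin{itemize}
\item[1)] Some connected component of $f^{-1}(W(r))$ maps isomorphically onto $W(r)$.
\item[2)] For all $i$, every connected component of $f^{-1}(D_i(r))$ has degree divisible by $p$ over $D_i(r)$.
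\end{itemize}
\end{thm}
\noindent
We use it only through the following consequence, in which $n$ is arbitrary.

\begin{prop}\label{prop2.2}
Let $T$ be a $\mu_n$-torsor over $X\setminus\{a_1,\dots,a_m\}$. For every small enough $R\in p^\Q$, there is a finite \'etale Galois covering $X'\to X$ such that $T$ becomes trivial on the inverse image of $W(R)$ in $(X')^{\an}$.
\end{prop}
\begin{proof}
Generically $T$ is given by $g^{1/n}$ for a rational function $g$. Set $n_i=\ord_{a_i}(g)$. Then $\sum n_i\equiv0$ modulo $n$. We take $R$ so small that $g/t_i^{n_i}$ is the $n$-th power of a unit on $D_i(R)$ for all $i$. Set $\varepsilon=|np|$. The binomial series for $(1+w)^{1/n}$ converges for $|w|<\varepsilon$. Choose $r<r'<\varepsilon R$ in $p^\Q$, with $r$ small enough for Theorem \ref{thm2.1}. We identify the component given by 1) with $W(r)$, so that $W(R)\subset W(r)\subset Y^{\an}$.\\[.2cm]
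We first show that $N=Y^{\an}\setminus W(R)$ is connected. Let $N'$ be a connected component of $N$. Let $S$ be the set of those $i$ for which $N'$ contains the annulus $\{r\le|t_i|<R\}\subset W(r)$. If $S$ were empty, $N'$ would be open and closed in $Y^{\an}$, as $W(r)$ is a neighborhood of $W(R)$. So $S\ne\emptyset$. Let $d$ be the sum of the degrees of the components of $f^{-1}(W(r))$ which are contained in $N'$. The space $N'\cap f^{-1}(D_i(R))$ is finite \'etale over $D_i(R)$. Counting over the annulus, we see that its degree is $d+1$ if $i\in S$, and $d$ if $i\notin S$. Counting over $D_i(r)$, we see by 2) that its degree is divisible by $p$. Hence $S$ contains all $i$, and $N$ is connected.\\[.2cm]
We glue to $N$, along the annuli $\{r<|t_i|<R\}$, the disks $B_i=\{r<|t_i|\le\infty\}$, with centers $\infty_i$. The result $\hat N$ is a connected smooth proper analytic space of dimension one, thus is algebraic. As ${\rm Pic}^0(\hat N)$ is divisible, there is a rational function $h$ on $\hat N$ with
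$${\rm div}(h)\equiv-\sum_i n_i\,\infty_i \pmod n.$$
It defines a $\mu_n$-torsor $T_1$ on $N$. The divisor of $h/t_i^{n_i}$ on $B_i$ is divisible by $n$. Thus on the closed disk $\{r'\le |t_i|\le\infty\}$ this function is the product of an $n$-th power and of a unit $u_i$ with $u_i(\infty_i)=1$. One has $|u_i-1|\le r'/|t_i|$, so $u_i$ is an $n$-th power on
$$A_i=\{r'/\varepsilon<|t_i|<R\}.$$
Therefore $T$ and $T_1$ are isomorphic on $A_i$, both being given by the $n$-th root of $t_i^{n_i}$. The open sets $N$ and $W(R)\cup\bigcup A_i$ cover $Y^{\an}$ and meet in $\bigcup A_i$. So $T_1$ and $T$ glue to a $\mu_n$-torsor $T'$ on $Y^{\an}$, which is algebraic by GAGA. Now $T'\to X$ is finite \'etale, and $T|_{W(R)}$ is open and closed in the inverse image of $W(R)\subset X^{\an}$ in $(T')^{\an}$. Any Galois covering $X'\to X$ which splits $T'\to X$ has the required property.
\end{proof}

\section{The point attached to a section}
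\begin{notas}\label{nota3.1}
From now on $K$ is an algebraic extension of $\Q_p$, and $G=G_K$. We say that a prime $q$ is {\it finite in} $K$ if $q^\infty$ does not divide $[K:\Q_p]$. In this case $[K:K_0]$ is prime to $q$ for every large enough subfield $K_0\subset K$ finite over $\Q_p$, and restriction identifies the $q$-primary parts of $\Br(K_0)$ and $\Br(K)$. They are isomorphic to $\Q_q/\Z_q$. If $q$ is not finite in $K$, then $\Br(K)$ has no $q$-torsion and ${\rm cd}_q(G)\le1$ (\cite[Chapter~II]{Ser}).

Let $X$ be a curve over $K$, and let $s$ be a section of \eqref{1.1}. For every open characteristic subgroup $\Delta'$ of $\pi_1(X\times_K\bar K)$, the group $\Delta'\cdot s(G)$ defines a curve $Y$ over $K$, finite \'etale over $X$. We call these curves the {\it neighborhoods} of $s$. Their limit $X_s$ is the $K$-form of the universal covering attached to $s$. A point of $X(\hat K)$ is mapped to the class of $s$ by \eqref{1.2} if and only if it lifts to $X_s(\hat K)$.

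The group $G$ acts continuously on the compact space $Z=\varprojlim_Y Y^{\an}$. For a closed subgroup $\Lambda\subset G$ with fixed field $M$, we set
$$\Sigma(\Lambda)=\varprojlim_Y\ \overline{Y(M)}\subset Z,$$
where the closure is taken in $Y^{\an}$.
\end{notas}

\begin{eig}\label{eig3.2}
\begin{itemize}
\item[1)] $\Lambda$ fixes $\Sigma(\Lambda)$ pointwise, and $\Sigma(\gamma\Lambda\gamma^{-1})=\gamma\Sigma(\Lambda)$ for $\gamma\in G$.
\item[2)] If $\Lambda'\subset\Lambda$, then $\Sigma(\Lambda)\subset\Sigma(\Lambda')$.
\item[3)] $X_s(\hat K)\subset\Sigma(\Lambda)$.
\end{itemize}
\end{eig}
\begin{proof}
1) and 2) are clear. As $K$ is henselian and $Y$ is smooth, $Y(K)$ is dense in $Y(\hat K)$. This shows 3).
\end{proof}
\noindent
In the rest of this section, $\ell\neq p$ is a prime which is finite in $K$, and $\Lambda$ is an $\ell$-Sylow subgroup of an open subgroup of $G$. Then $\ell$ is finite in the fixed field $M$ of $\Lambda$. We may thus fix $c\in M$ with
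\begin{equation}\label{3.1}
|c|>1,\qquad v(c)\notin \ell\, v(M^\times).
\end{equation}
By Hensel's lemma, for $b\in M$ one has
\begin{equation}\label{3.2}
1-cb^\ell\ \text{ is an $\ell$-th power in }M\iff |cb^\ell|<1.
\end{equation}
We recall the results of Roquette and Lichtenbaum. The {\it index} of a curve is the least positive degree of a rational divisor, and its {\it period} is the least positive degree of a Galois invariant divisor class.

\begin{thm}[\cite{Lic}]\label{thm3.3}
Let $Y$ be a curve of genus $g$ over a finite extension $M_0$ of $\Q_p$, with Jacobian $J$, index $\iota$ and period $\varpi$.
\begin{itemize}
\item[1)] The kernel of $\Br(M_0)\to\Br(M_0(Y))$ has order $\iota$.
\item[2)] The image of the map $\delta:J(M_0)\to\Br(M_0)$, which obstructs the representability of a class by a rational divisor, has order $\varpi$.
\item[3)] One has $\iota\in\{\varpi,2\varpi\}$, and $\iota=\varpi$ if $(2g-2)/\iota$ is even.
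\end{itemize}
\end{thm}

\begin{lem}\label{lem3.4}
$\Sigma(\Lambda)$ is not empty.
\end{lem}
\begin{proof}
The argument is the one of \cite{Sti}. By compactness it is enough to show that $Y(M)\neq\emptyset$ for a cofinal set of neighborhoods. So we may assume that $Y\to X$ has even degree, and then the genus of $Y$ is odd. We descend $Y$ to a field $M_0\subset M$, finite over $\Q_p$, with $[M:M_0]$ prime to $\ell$.

Since $\pi_1(Y\times M)\to\Lambda$ splits, the map
$$H^1(Y\times M,\mu_{\ell^a})\to H^1(Y\times\bar K,\mu_{\ell^a})^\Lambda=J(M)[\ell^a]$$
is surjective for all $a$. Thus the image under $\delta$ of a point of $\ell$-power order vanishes in $\Br(M)$, hence in $\Br(M_0)$. As $J(M_0)$ is the product of a finite group and a pro-$p$ group, the period is prime to $\ell$ by Theorem \ref{thm3.3}, 2). By 3), so is the index, also for $\ell=2$. Hence $Y$ has a closed point of degree prime to $\ell$ over $M_0$. The pro-$\ell$ group $\Lambda$ fixes one of the geometric points above it.
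\end{proof}

\begin{prop}\label{prop3.5}
$\Sigma(\Lambda)$ consists of one point.
\end{prop}
\begin{proof}
Assume that $z_1\neq z_2$ lie in $\Sigma(\Lambda)$. Replacing $X$ by a neighborhood, we may assume that their images $x_1,x_2\in X^{\an}$ are distinct. Being fixed by $\Lambda$, they remain distinct in $X^{\an}/\Lambda$, which is the Berkovich space of $X$ over $\hat M$. So there is $f\in M(X)$, regular at both points, with $|f(x_1)|\ne|f(x_2)|$. We may exchange the two points, and replace $f$ by a constant multiple of a power of $f$. In this way we arrange that
\begin{equation}\label{3.3}
|cf^\ell(x_1)|<1<|cf^\ell(x_2)|<\infty.
\end{equation}
Let $a_1,\dots,a_m$ be the zeros of $1-cf^\ell$. None of them is fixed by $\Lambda$, because of \eqref{3.1}. The poles of $1-cf^\ell$ have order divisible by $\ell$. Thus its $\ell$-th root defines a $\mu_\ell$-torsor $T$ on $X\setminus\{a_1,\dots,a_m\}$, defined over $M$. We take for all $t_i$ one function in $M(X)$ with simple zeros at the $a_i$. Then $\Lambda$ permutes the disks $D_i(R)$ and stabilizes none of them. In particular $X(M)\subset W(R)$.\\[.2cm]
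By Proposition \ref{prop2.2}, for $R$ small there is a neighborhood $Y$ such that $T$ is trivial on the inverse image $W_Y\subset Y^{\an}$ of $W(R)$. Let $J$ be the Jacobian of $Y$. Let $Y^+$ be the neighborhood which geometrically is the maximal abelian \'etale covering of $Y$ of exponent $\ell$. By the definition of $\Sigma(\Lambda)$, there are two points of $Y^+(M)$ whose images $y_1,y_2\in Y(M)$ satisfy \eqref{3.3}. As both $y_j$ lift to the $J[\ell]$-torsor $Y^+$, the class of $y_1-y_2$ lies in $\ell J(M)$. As $Y(M)\neq\emptyset$, all classes in $J(M)$ are represented by $M$-rational divisors. So
\begin{equation}\label{3.4}
y_1-y_2=\ell D+{\rm div}(\varphi),\qquad\varphi\in M(Y)^\times.
\end{equation}
Let $V$ be the connected component of $W_Y$ which contains $y_1$. It is stable under $\Lambda$. By the slope formula (\cite[Theorem~5.15]{BPR}), the degree of the part of ${\rm div}(\varphi)$ supported in $V$ is the sum of the slopes of $\log|\varphi|$ along the finitely many branches which leave $V$. These slopes are integers, constant on $\Lambda$-orbits. Each of these branches lies over a branch entering one of the $D_i(R)$, hence is not fixed by the pro-$\ell$ group $\Lambda$. So the degree in question is divisible by $\ell$. By \eqref{3.4}, we conclude that $y_2\in V$.\\[.2cm]
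Since $T$ is trivial on the connected space $V$, its geometric fibers at $y_1$ and $y_2$ are both isomorphic, as $\Lambda$-sets, to the set of connected components of $T|_V$. But by \eqref{3.2} and \eqref{3.3}, the first fiber has a fixed point and the second one has none. This is a contradiction.
\end{proof}

\begin{thm}\label{thm3.6}
Assume that some prime $\ell\ne p$ is finite in $K$, and let $\Lambda$ be an $\ell$-Sylow subgroup of $G$. Then the unique point $z_s$ of $\Sigma(\Lambda)$ is fixed by $G$, and $X_s(\hat K)\subset\{z_s\}$. In particular \eqref{1.2} is injective.
\end{thm}
\begin{proof}
Let $\gamma\in G$, and let $G'\subset G$ be open and normal. By Properties \ref{eig3.2} and Proposition \ref{prop3.5},
$$\Sigma(\Lambda\cap G')=\{z_s\},\qquad\Sigma(\gamma\Lambda\gamma^{-1}\cap G')=\{\gamma z_s\}.$$
The two groups are $\ell$-Sylow subgroups of $G'$, so they are conjugate in $G'$. Hence $\gamma z_s\in G'z_s$. As this holds for all $G'$, one has $\gamma z_s=z_s$. The rest follows from Properties \ref{eig3.2}, 3).
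\end{proof}

\section{Rationality of the point}
We now bring in the prime $p$. We start with a lemma on valued fields. The field $K$ is not assumed to be discretely valued, so a comparison of residue fields and value groups would not be enough.

\begin{lem}\label{lem4.1}
Let $K_0\subset K$ be finite over $\Q_p$, with $[K:K_0]$ prime to $p$. Assume that a uniformizer $\pi$ of $K_0$ satisfies $v(\pi)\le 1/(p+1)$. Let $E\supset K$ be a field which is complete for a real valuation extending $v$. If
$$E^\times=K^\times E^{\times p}\quad\text{and}\quad \Br(K)[p]\to\Br(E)\ \text{is injective},$$
then $E=\hat K$.
\end{lem}
\begin{proof}
The group $v(K^\times)/pv(K^\times)$ is generated by $v(\pi)$, and the residue field of $K$ is perfect. Thus
\begin{equation}\label{4.1}
K^\times=\pi^\Z K^{\times p}(1+\mathfrak m_K),
\end{equation}
and the same holds for every field between $K_0$ and $K$.\\[.2cm]
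We claim that $v(\pi)\notin pv(E^\times)$. Otherwise $\pi\in uE^{\times p}$ for a unit $u$. Let $\kappa_E$ be the residue field of $E$. By \eqref{4.1}, $u$ generates $\kappa_E^\times/\kappa_E^{\times p}$, which is therefore finite. For an imperfect field this quotient is infinite, being a projective space of positive dimension over the infinite field $\kappa_E^p$. So $\kappa_E$ is perfect, and $\pi\in E^{\times p}(1+\mathfrak m_E)$. Let $K_1/K_0$ be unramified of degree $p$. By Hensel's lemma $\pi$ is a norm from $E\otimes_{K_0}K_1$, so $E$ splits the cyclic algebra $(K_1/K_0,\pi)$. But this algebra has order $p$ in $\Br(K)$. This proves the claim.\\[.2cm]
Next, if $\pi^ia^p$ and $\pi^ib^p$ lie in $\sO_E$, then
\begin{equation}\label{4.2}
\pi^i(a\pm b)^p\equiv\pi^ia^p\pm\pi^ib^p\pmod {p\sO_E}.
\end{equation}
Every $a\in\sO_K$ lies in a discretely valued field between $K_0$ and $K$. We subtract leading terms repeatedly in this field, using \eqref{4.1}, and collect them by \eqref{4.2}. We obtain
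\begin{equation}\label{4.3}
a\equiv\sum_{i=0}^{p-1}\pi^ia_i^p\pmod {p\sO_K},\qquad a_i\in K,\quad\pi^ia_i^p\in\sO_K.
\end{equation}
Now let $x\in\sO_E$, and write $1+\pi x^p=ay^p$ with $a\in K^\times$, $y\in E^\times$. By the claim $v(a)\in pv(K^\times)$, so we may assume that $a$ and $y$ are units. By \eqref{4.2} and \eqref{4.3},
$$(a_0y-1)^p+\pi(a_1y-x)^p+\sum_{i=2}^{p-1}\pi^i(a_iy)^p\equiv0\pmod {p\sO_E}.$$
By the claim again, the nonzero terms have distinct valuations. So each of them has valuation $\ge1$. As $(1-v(\pi))/p\ge v(\pi)$, it follows that $a_0y\equiv1$ and $a_1y\equiv x$ modulo $\pi\sO_E$. Hence $x\equiv a_1/a_0$. Thus $\sO_E=\sO_K+\pi\sO_E$, and by iteration $K$ is dense in $E$.
\end{proof}

\begin{thm}\label{thm4.2}
Assume that $p$ and some prime $\ell\neq p$ are finite in $K$. Then \eqref{1.2} is bijective for every curve $X$ over $K$.
\end{thm}
\begin{proof}
By Theorem \ref{thm3.6}, it remains to show that $z=z_s$ lies in $X_s(\hat K)$. As $z$ is fixed by $G$ and $\C_p^G=\hat K$, it is enough to show that $z\in X_s(\C_p)$. For this we may replace $K$ by a finite extension, and so assume that it contains a field $K_0$ as in Lemma \ref{lem4.1}. We may also assume that $z$ does not lie over a point of $X(\bar K)$. Then $z$ defines a $G$-invariant absolute value on the function field $\sK$ of $X_s\times_K\bar K$.\\[.2cm]
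Let $g\in\sK^\times$. It is a function on $Y\times_K\bar K$ for some neighborhood $Y$. The image of $z$ in $Y^{\an}$ lies outside all small enough disks around the zeros and poles of $g$. By Proposition \ref{prop2.2}, applied to $Y$ with $n=p$, the function $g$ is a $p$-th power in the completion $\hat\sK$. Since elements close to $1$ are $p$-th powers, $\hat\sK^\times$ is $p$-divisible.

Let $E\subset\hat\sK$ be the closure of the function field $\sK^G$ of $X_s$. The field $E\bar K$ is henselian and dense in $\hat\sK$, so $H^1(E\bar K,\mu_p)=0$. Since $G$ acts on $\hat \sK$ and fixes $E$, one has $\Gal(E\bar K/E)=G$. The inflation-restriction sequence now shows that
$$H^1(K,\mu_p)\to H^1(E,\mu_p)\quad\text{is bijective}$$
and that
$$H^2(K,\mu_p)\to H^2(E,\mu_p)\quad\text{is injective}.$$
These are the assumptions of Lemma \ref{lem4.1}. Hence $E=\hat K$ and $\hat\sK=\C_p$. This finishes the proof.
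\end{proof}

\section{Fiber functors which do not come from points}
\begin{thm}\label{thm5.1}
Let $K\neq\bar\Q_p$, and let $X$ be a curve over $K$ with $X(K)\neq\emptyset$.
\begin{itemize}
\item[1)] If no prime is finite in $K$, there is a curve over $K$ with a section and without $\hat K$-points.
\item[2)] If $p$ is not finite in $K$, but some prime $\ell$ is, then \eqref{1.2} is not surjective for $X$.
\item[3)] If $p$ is the only prime which is finite in $K$, there is a curve $Y$, finite \'etale over $X$, which has a section and has no point over any finite extension of $K$ of degree prime to $p$. In particular $Y(\hat K)=\emptyset$, and \eqref{1.2} is not surjective for $X$.
\end{itemize}
\end{thm}
\noindent
In view of Notations \ref{nota3.1}, Theorems \ref{thm3.6}, \ref{thm4.2} and \ref{thm5.1} imply Theorems \ref{thm1.1} and \ref{thm1.2}.

\begin{proof}[Proof of 1) and 2)]
In case 1) the group $G$ is projective, so every curve has a section. As $K\ne\bar K$, there is a binary form $F$ over $K$, of some degree $n\ge3$, without zeros in $\PP^1(K)$. As $\hat K\cap\bar K=K$, there is $\varepsilon>0$ with $|F|\ge\varepsilon$ on the vectors of norm $1$ in $\hat K^2$. Let $H$ be a form of bidegree $(n,n)$ over $\Z$ which defines a smooth curve in $\PP^1\times\PP^1$ over $\Q$. For all but finitely many $e\in K$ with $|e|<\varepsilon^2$, the equation $F(x)F(y)=eH(x,y)$ defines a curve of genus $(n-1)^2$. It has no $\hat K$-point.\\[.2cm]
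We prove 2). Near a rational point, $X$ is analytically a disk over $\hat K$. Let $\xi$ be the Gauss point of a small closed disk with radius in $|K^\times|$ around this point, and let $L$ be its completed residue field over $\hat K$. Let $\kappa$ be the residue field of $K$. Then $L$ has residue field $\kappa(t)$, and $\Gal(L\bar K/L)=G$. The field $L\bar K$ has residue field $\bar\kappa(t)$ and divisible value group. So the map
$$G_L\to G\times_{G_\kappa}G_{\kappa(t)}$$
is surjective, and its kernel, the inertia group of $L\bar K$, is a pro-$p$ group. As $G_\kappa$ is projective, $G_{\kappa(t)}\to G_\kappa$ splits. As ${\rm cd}_p(G)\le1$, it follows that $G_L\to G$ splits. We choose a splitting, and denote by $L'\subset\bar L$ the fixed field of its image and by $s$ the induced section of \eqref{1.1}. The $L$-point of $X$ lifts to $X_s(L')$. The valuation of $\bar L$ then defines a point $z\in Z$ above $\xi$, which is fixed by $G$.\\[.2cm]
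We show that $z=z_s$. Since $z$ is not a $\C_p$-point, Theorem \ref{thm3.6} will then imply that $X_s(\hat K)=\emptyset$. Let $\Lambda$ be an $\ell$-Sylow subgroup of $G$, with $M$ and $c$ as in section 3, and let $Y$ be a neighborhood. The image of $z$ in $Y^{\an}$ is fixed by $\Lambda$ and defines an absolute value on $M(Y)$. So it has a basis of open neighborhoods of the shape
$$\{|f_1|<1,\dots,|f_r|<1\},\qquad f_i\in M(Y).$$
We have to find a point of $Y(M)$ in such a set. Replacing the $f_i$ by powers, we may assume that $|cf_i^\ell(z)|<1$. Then the $1-cf_i^\ell$ have $\ell$-th roots in the henselian field $L'M$. This field has absolute Galois group $\Lambda$, so $M$ is algebraically closed in it, and $\Br(M)\to\Br(L'M)$ is injective. The roots therefore generate over $M(Y)$ the function field of a curve $Y'$ over $M$, and $\Br(M)$ injects into $\Br(M(Y'))$. We apply Theorem \ref{thm3.3}, 1) to a model of $Y'$ over a field $M_0$ with $[M:M_0]$ prime to $\ell$. Its index is prime to $\ell$. So $Y'(M)$ is nonempty, and thus infinite. At a point of $Y'(M)$ where the $f_i$ are regular, \eqref{3.2} gives $|cf_i^\ell|<1$, hence $|f_i|<1$. So $z\in\Sigma(\Lambda)=\{z_s\}$.
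\end{proof}

\begin{notas}\label{nota5.2}
In the rest of this section, $p$ is the only prime which is finite in $K$. We set $I=\mu_{p^\infty}$, and fix an isomorphism $H^2(G,I)\cong\Q_p/\Z_p$. For a finite $\F_p[G]$-module $A$ we set $A^\vee=\Hom(A,I)$.
\end{notas}

\begin{eig}\label{eig5.3}
\begin{itemize}
\item[1)] $H^2(G,A)$ is finite. For $0\ne\eta\in H^2(G,A)$ there is a $G$-homomorphism $\phi:A\to I$ with $\phi_*\eta\neq0$.
\item[2)] The pairing $H^1(G,A)\times H^1(G,A^\vee)\to\Q_p/\Z_p$ has no kernel on either side.
\item[3)] For a nonzero homomorphism $A\to A'$ of finite $\F_p[G]$-modules, the map $H^1(G,A)\to H^1(G,A')$ has infinite image.
\end{itemize}
\end{eig}
\begin{proof}
Write $K$ as the union of a tower of finite extensions $K_i$ of $\Q_p$, with steps of degree prime to $p$, such that the modules are defined over $K_0$. The restriction maps are injective on $p$-primary cohomology. So 1) and 2) follow from Tate duality over the $K_i$, which also bounds the order of $H^2(K_i,A)$ by that of $A$. The Euler characteristic formula gives $\dim H^1(K_i,A)\ge[K_i:\Q_p]\dim A$. Thus $H^1(G,A)$ is infinite if $A\neq0$. Since $H^0$ and $H^2$ are finite, 3) follows by factoring the homomorphism through its image.
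\end{proof}

\begin{defn}\label{defn5.4}
An open subgroup $\Pi\subset\pi_1(X)$ is {\it unobstructed} if it maps onto $G$ and $H^2(G,I)\to H^2(\Pi,I)$ is injective.
\end{defn}
\noindent
The group $\pi_1(X)$ is unobstructed, as $X(K)\neq\emptyset$. The following lemma is the main step.

\begin{lem}\label{lem5.5}
Let $\Pi$ be unobstructed, and set $\Delta=\ker(\Pi\to G)$. Let $\Delta'\subsetneq\Delta$ be open in $\Delta$ and normal in $\Pi$, such that $A=\Delta/\Delta'$ is an $\F_p$-vector space.
\begin{itemize}
\item[1)] $\Pi/\Delta'\to G$ has a section.
\item[2)] Fix a section $\sigma_0$. For a cocycle representing $h\in H^1(G,A)$, let $\sigma_h=h\cdot\sigma_0$, and let $\Pi_h\subset\Pi$ be the inverse image of $\sigma_h(G)$. Then the set of $h$ for which $\Pi_h$ is unobstructed is not contained in a finite union of subgroups of infinite index.
\end{itemize}
\end{lem}
\begin{proof}
The class $\eta\in H^2(G,A)$ of the extension $\Pi/\Delta'$ vanishes on $\Pi$. So does $\phi_*\eta$ for every $\phi:A\to I$. As $\Pi$ is unobstructed, $\phi_*\eta=0$, and 1) follows from Properties \ref{eig5.3}, 1). We write $\Pi/\Delta'=A\rtimes G$ by means of $\sigma_0$.\\[.2cm]
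{\it The obstruction.} The module $\Hom(\Delta',I)$ is $J_0[p^\infty]$, where $J_0$ is the Jacobian of the curve defined by $\Pi_0$. The group $J_0(K)[p^\infty]$ is finite. Indeed, let $J_0$ be defined over $K_0$, with $[K:K_0]$ prime to $p$. The Galois group of $K_0(J_0[p^\infty])/K_0$ is virtually pro-$p$, so this field meets $K$ in a finite extension of $K_0$. Hence $\Hom(\Delta',I)^\Pi$ is finite. So is its image under the transgression, which is
$$\Theta=\ker\big(H^2(A\rtimes G,I)\to H^2(\Pi,I)\big).$$
As $\Pi$ is unobstructed, no nonzero element of $\Theta$ is inflated from $G$.

Let $G_1\subset G$ be the kernel of the action on $A\oplus\Hom(\Delta',I)$ through $\sigma_0$. We call $h$ {\it generic} if the $G$-homomorphism $h|_{G_1}:G_1\to A$ is surjective. If $h$ is not generic, there is a maximal submodule $A'\subset A$ such that the image of $h$ in $H^1(G,A/A')$ lies in $H^1(G/G_1,A/A')$. The latter group is finite, as $G/G_1$ is a compact $p$-adic Lie group. By Properties \ref{eig5.3}, 3), the non-generic classes thus lie in finitely many subgroups of infinite index.

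If $h$ is generic, $\Pi_h$ and $\Pi$ have the same image in the automorphism group of $\Hom(\Delta',I)$, hence the same invariants. By the functoriality of the transgression, the kernel of $H^2(G,I)\to H^2(\Pi_h,I)$ is then $\sigma_h^*\Theta$. So for generic $h$, the group $\Pi_h$ is unobstructed if and only if
\begin{equation}\label{5.1}
q_\tau(h):=\sigma_h^*\tau=0\quad\text{for all }\tau\in\Theta.
\end{equation}
{\it The equations are quadratic.} Let $0\ne\tau\in\Theta$. We subtract from $\tau$ the inflation of $q_\tau(0)$. The resulting class vanishes on $G$, so it is represented by an extension $B\rtimes G$, where
$$1\to I\to B\to A\to1$$
is a $G$-equivariant central extension. Up to sign, $q_\tau-q_\tau(0)$ is the connecting map $H^1(G,A)\to H^2(G,I)$. Let $b:A\to A^\vee$ be given by the commutator in $B$. By a formula of Zarhin (\cite{Zar}, see also \cite[Proposition~2.9]{PR}),
\begin{equation}\label{5.2}
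q_\tau(h+h')-q_\tau(h)-q_\tau(h')+q_\tau(0)=\pm\, b_*(h)\cup h'.
\end{equation}
If $b\neq0$, this bilinear form has infinite rank, by Properties \ref{eig5.3}, 2) and 3). If $b=0$, then $B$ is abelian. As $I$ is divisible, the extension is then given by a class $e\in H^1(G,A^\vee)$, and $q_\tau(h)=q_\tau(0)\pm e\cup h$. One has $e\neq0$, since $\tau$ is not inflated from $G$. So in this case $q_\tau$ is affine and not constant.\\[.2cm]
{\it Counting solutions.} Write the countable group $H^1(G,A)$ as an increasing union of finite subgroups $V_n$. Let $\psi$ be an injective complex character of $\Q_p/\Z_p$, and let $S_n(\tau)$ be the mean value of $\psi\circ q_\tau$ on $V_n$. Let $\tau\neq0$. If $b=0$, then $S_n(\tau)=0$ for large $n$. If $b\neq0$, then
$$|S_n(\tau)|^2=\frac1{|V_n|^2}\sum_{h,h'\in V_n}\psi\big(q_\tau(h+h')-q_\tau(h)\big)\le p^{-r_n},$$
where $r_n$ is the rank of \eqref{5.2} on $V_n$. Indeed, the sum over $h$ vanishes unless $h'$ is in the kernel of the form. In both cases $S_n(\tau)\to0$. Since $q_\tau(h)$ is additive in $\tau$, the proportion of solutions of \eqref{5.1} in $V_n$ is
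$$\frac1{|\Theta|}\sum_{\tau\in\Theta}S_n(\tau),$$
which tends to $1/|\Theta|>0$. The proportion of $V_n$ which lies in a given subgroup of infinite index tends to $0$. This shows 2).
\end{proof}

\begin{prop}\label{prop5.6}
If $\Pi$ is unobstructed, then $\Pi\to G$ has a section.
\end{prop}
\begin{proof}
Let $\Delta''$ be an open characteristic subgroup of $\Delta=\ker(\Pi\to G)$. We construct an unobstructed $\Pi'\subset\Pi$ with $\Pi'\cap\Delta=\Delta''$.

Let $P$ be a $p$-Sylow subgroup of $\Delta/\Delta''$, and let $N$ be its normalizer in $\Pi/\Delta''$. By the Frattini argument $N/P\to G$ is surjective. Its kernel is finite of order prime to $p$, and we claim that it splits. Take a closed subgroup of $N/P$ which is minimal among those mapping onto $G$. The kernel of its map to $G$ lies in its Frattini subgroup, hence is nilpotent. As ${\rm cd}_q(G)\le1$ for all $q\neq p$, this map splits, which proves the claim.

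Let $\Pi_1\subset\Pi$ be the inverse image of the image of a splitting. It maps onto $G$, and $(\Pi_1\cap\Delta)/\Delta''=P$. Its index in $\Pi$ is prime to $p$, so it is unobstructed. We now apply Lemma \ref{lem5.5} successively to the layers of the Frattini series of $P$, and obtain $\Pi'$.

Repeating this, we get a decreasing sequence of unobstructed subgroups whose intersection meets $\Delta$ trivially. By compactness the intersection maps onto $G$. It is the image of a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5.1}, 3)]
Let $J$ be the Jacobian of $X$. We apply Lemma \ref{lem5.5} to $\Pi=\pi_1(X)$ and $A=J[p]$, with $\sigma_0$ given by a point $x_0\in X(K)$. The Weil pairing identifies $A$ with $A^\vee$, and the subgroup $J(K)/p\subset H^1(G,A)$ is isotropic by Tate's theorem. An isotropic subspace of an infinite dimensional space with a non-degenerate pairing has infinite codimension. So there is $h\notin J(K)/p$ for which $\Pi_h$ is unobstructed. By Proposition \ref{prop5.6}, the curve $Y$ with fundamental group $\Pi_h$ has a section.

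The image of $h$ in $H^1(K,J)[p]$ is nonzero, and it remains so over every finite extension $K'/K$ of degree prime to $p$. If $x\in X(K')$ lifted to $Y(K')$, then $h$ would become the Kummer class of $\pm(x-x_0)$ over $K'$. So $Y(K')=\emptyset$. As $Y(K)$ is dense in $Y(\hat K)$, the latter set is empty too. Hence no section of \eqref{1.1} with image in $\Pi_h$ comes from $X(\hat K)$.
\end{proof}

\section{Applications}
We first come back to the lifting of fiber functors to open subsets.

\begin{cor}\label{cor6.1}
Let $K$ and $Y$ be as in Theorem \ref{thm5.1}, 3). Then ${\sf FConn}(Y)$ has a neutral fiber functor, while for every small enough nonempty open $U\subset Y$, the category ${\sf FConn}(U)$ has none.
\end{cor}
\begin{proof}
By \cite[Corollary~4.6]{EH1}, we have to see that $\pi_1(U)\to G$ has no section. All closed points of $Y$ have degree divisible by $p$. By Theorem \ref{thm3.3}, 1), applied to a model of $Y$, a generator $\alpha$ of $H^2(K,\mu_p)$ vanishes over $K(Y)$. So it vanishes in $H^2(U,\mu_p)$ for $U$ small enough, and thus in the subgroup $H^2(\pi_1(U),\mu_p)$. A section would force $\alpha=0$.
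\end{proof}
\noindent
Next, let $k$ be a finite extension of $\Q_p$. The group $G_k$ is pro-solvable, so it has a Hall subgroup $G_{\mathcal P}$ for every set of primes $\mathcal P$. Our results say exactly which of these subgroups suffice to detect points.

\begin{cor}\label{cor6.2}
Let $X$ be a curve over $k$ with $X(k)\neq\emptyset$, and let $\mathcal P\neq\emptyset$. The following conditions are equivalent.
\begin{itemize}
\item[1)] Every continuous lifting $G_{\mathcal P}\to\pi_1(X)$ of the inclusion $G_{\mathcal P}\subset G_k$ comes from a point of $X(\C_p)$ fixed by $G_{\mathcal P}$.
\item[2)] $\mathcal P$ contains $p$ and at least one other prime.
\end{itemize}
\end{cor}
\begin{proof}
The primes which are finite in the fixed field of $G_{\mathcal P}$ are those in $\mathcal P$. We apply Theorem \ref{thm4.2} and Theorem \ref{thm5.1}, 2) and 3).
\end{proof}
\noindent
Finally, sections are locally geometric over the infinite extensions which occur in Iwasawa theory, away from one prime.

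\begin{cor}\label{cor6.3}
Let $k_\infty$ be a Galois extension of a number field whose group is a $q$-adic Lie group, for example $k_\infty=\Q(\mu_{q^\infty})$. Let $X$ be a curve over $k_\infty$, and let $w$ be a finite place of $k_\infty$ prime to $q$. Then the restriction of any section of $\pi_1(X)\to G_{k_\infty}$ to a decomposition group at $w$ comes from a unique point of $X$ over the completion of $k_\infty$ at $w$.
\end{cor}
\begin{proof}
Let $p\neq q$ be the residue characteristic of $w$. Every prime other than $q$ is finite in $k_\infty\Q_p$, so Theorem \ref{thm4.2} applies.
\end{proof}

\begin{rmk}\label{rmk6.4}
At a place above $q$ of infinite local degree, Theorem \ref{thm5.1}, 2) shows that every curve with a rational point has local sections which do not come from points. So at such a place, the analogue of Corollary \ref{cor6.3} cannot be obtained by a purely local argument.
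\end{rmk}

\begin{thebibliography}{OAI2}
\bibitem[BPR]{BPR} M. Baker, S. Payne, J. Rabinoff: On the structure of non-archimedean analytic curves, Contemp. Math. {\bf 605} (2013), 93--121.
\bibitem[Ber]{Ber} V. Berkovich: Spectral theory and analytic geometry over non-Archimedean fields, Math. Surveys Monogr. {\bf 33}, AMS, 1990.
\bibitem[EH1]{EH1} H. Esnault, P. H. Hai: The fundamental groupoid scheme and applications, arXiv preprint, version of November 2006.
\bibitem[EH2]{EH2} H. Esnault, P. H. Hai: Packets in Grothendieck's section conjecture, Adv. Math. {\bf 218} (2008), 395--416; arXiv:math/0703877.
\bibitem[Gro]{Gro} A. Grothendieck: Brief an G. Faltings (1983), in Geometric Galois actions 1, London Math. Soc. Lecture Note Ser. {\bf 242} (1997), 49--58.
\bibitem[Hos]{Hos} Y. Hoshi: Existence of nongeometric pro-$p$ Galois sections of hyperbolic curves, Publ. Res. Inst. Math. Sci. {\bf 46} (2010), 829--848.
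\bibitem[Koe]{Koe} J. Koenigsmann: On the `section conjecture' in anabelian geometry, J. reine angew. Math. {\bf 588} (2005), 221--235.
\bibitem[Lic]{Lic} S. Lichtenbaum: Duality theorems for curves over $p$-adic fields, Invent. Math. {\bf 7} (1969), 120--136.
\bibitem[OAI1]{OAI1} OpenAI: \'Etale covers with a prescribed exterior sheet, preprint, September 2026, \url{github.com/openai/math}.
\bibitem[OAI2]{OAI2} OpenAI: The $p$-adic section conjecture, preprint, September 2026, \url{github.com/openai/math}.
\bibitem[PR]{PR} B. Poonen, E. Rains: Self cup products and the theta characteristic torsor, Math. Res. Lett. {\bf 18} (2011), 1305--1318.
\bibitem[Pop]{Pop} F. Pop: On the birational $p$-adic section conjecture, Compos. Math. {\bf 146} (2010), 621--637.
\bibitem[PS]{PS} F. Pop, J. Stix: Arithmetic in the fundamental group of a $p$-adic curve. On the $p$-adic section conjecture for curves, J. reine angew. Math. {\bf 725} (2017), 1--40.
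\bibitem[Ser]{Ser} J.-P. Serre: Cohomologie galoisienne, Lecture Notes in Math. {\bf 5}, 5th edition, Springer, 1994.
\bibitem[Sti]{Sti} J. Stix: On the period-index problem in light of the section conjecture, Amer. J. Math. {\bf 132} (2010), 157--180.
\bibitem[Zar]{Zar} Yu. G. Zarhin: Noncommutative cohomology and Mumford groups, Mat. Zametki {\bf 15} (1974), 415--419.
\bibitem[Zho]{Zho} Z.-P. Zhou: The section conjecture for projective Fermat curves over the rational numbers, arXiv:2612.37200.
\end{thebibliography}

\end{document}
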